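\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\setlist{nolistsep}

\title{A local-to-global version of R\'edei's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digraph on at least $k$ vertices is $k$-traceable if every set of $k$ vertices is spanned by a directed path. R\'edei's theorem from 1934 says that every $2$-traceable oriented graph has a Hamilton path. In 2008, van Aardt, Dunbar, Frick, Nielsen and Oellermann conjectured that the same holds for every $k$-traceable oriented graph on at least $2k-1$ vertices. This was known with $6k-20$ in place of $2k-1$.

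We prove the conjecture for all sufficiently large $k$. In fact, we show that $(1+o(1))k$ vertices suffice, even if $2$-cycles are allowed. This is asymptotically best possible.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in combinatorics is whether a property shared by all substructures of a given size must hold for the whole structure. For Hamiltonicity, two classical results can be read in this way. R\'edei's theorem~\cite{Redei} says that if every two vertices of an oriented graph span a directed path, then so does the entire vertex set. Dirac's theorem~\cite{Dirac} implies that a graph on at least $2k-1$ vertices has a Hamilton path if each of its $k$-vertex induced subgraphs has one, where $k\ge2$. This paper concerns a common extension of these two statements.

\smallskip

A digraph is {\it traceable} if it has a directed Hamilton path. It is {\it $k$-traceable} if it has at least $k$ vertices and all its induced subdigraphs on $k$ vertices are traceable. Thus the $2$-traceable oriented graphs are the tournaments on at least two vertices. Van Aardt, Dunbar, Frick, Nielsen and Oellermann~\cite{ADFNO} posed the following problem, known as the Traceability Conjecture.

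\begin{conjecture}[\cite{ADFNO}]\label{conj:main}
For $k\ge2$, every $k$-traceable oriented graph on at least $2k-1$ vertices is traceable.
\end{conjecture}

Let $t(k)$ be the least integer $t\ge k$ such that every $k$-traceable oriented graph on at least $t$ vertices is traceable. Conjecture~\ref{conj:main} asserts that $t(k)\le 2k-1$. It has been verified for $k\le8$, see~\cite{ABDFHS,ADFKNO,ADFNO}. For large $k$ we have $t(k)\ge k+2$, because there are non-traceable oriented graphs of every large order in which all vertex-deleted subgraphs are traceable~\cite{AFKN}. The best general upper bound that we know of is due to van Aardt, Dunbar, Frick and Lichiardopol, building on~\cite{ADFKNO}.

\begin{theorem}[\cite{ADFL}]\label{thm:old}
For every $k\ge4$ we have $t(k)\le 6k-20$.
\end{theorem}

In the range of Theorem~\ref{thm:old}, the oriented graph has independence number at most two. In the range of Conjecture~\ref{conj:main} this restriction disappears.

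In a $k$-traceable digraph, every vertex is non-adjacent to at most $k-2$ others. So an $n$-vertex oriented graph as in Conjecture~\ref{conj:main} has minimum degree at least $n-k+1>n/2$. Freschi and Lo~\cite{FL} showed that the insertion proof of R\'edei's theorem can be adapted to oriented graphs of this density. Their result gives a Hamilton path of the underlying graph on which at most $k-2$ edges point backwards. Conjecture~\ref{conj:main} asks for one with no backward edges.

We combine insertion with absorption to prove the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there exists $n_0$ such that the following holds. If $D$ is a $k$-traceable digraph on $n\ge n_0$ vertices and $2\le k\le(1-\varepsilon)n$, then $D$ is traceable.
\end{theorem}

If $k\ge2$ and $n\ge2k-1$, then $k\le 2n/3$. Hence Conjecture~\ref{conj:main} has at most finitely many counterexamples, and it holds for all sufficiently large $k$. We do not settle the remaining small cases. Letting $\varepsilon$ tend to zero shows that the conjectured bound can asymptotically be halved:
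$$t(k)=(1+o(1))k.$$

One cannot ask for a Hamilton cycle in Theorem~\ref{thm:main}, even if $D$ is strongly connected. This is shown by the following example (see~\cite{ADFN}).

\begin{construction}\label{construction}
For $n\ge6$, let $D_n$ have vertices $v_1,\dots,v_n$, all edges $v_iv_{i+1}$, and all edges $v_jv_i$ with $j\ge i+2$ other than $v_nv_1$.
\end{construction}

The oriented graph $D_n$ is strongly connected. Its only path from $v_1$ to $v_n$ is spanning, so it has no Hamilton cycle. Now take a set of $k$ vertices, where $5\le k<n$, and divide it into maximal runs of consecutive vertices. Each run induces a tournament, and we can traverse the runs from the last to the first. The missing edge matters only if there are exactly two runs. In that case one of them has a Hamilton cycle, which lets us avoid the missing edge. So $D_n$ is $k$-traceable.

Our proof does give a Hamilton cycle if the $k$-sets themselves are strongly connected.

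\begin{theorem}\label{thm:cycle}
For every $\varepsilon>0$ there exists $n_0$ such that the following holds. Let $D$ be a digraph on $n\ge n_0$ vertices and let $2\le k\le(1-\varepsilon)n$. If every induced subdigraph on $k$ vertices is traceable and strongly connected, then $D$ has a Hamilton cycle.
\end{theorem}

Replacing edges by $2$-cycles, we see that a non-Hamiltonian $k$-traceable graph has at most $(1+o(1))k$ vertices. Bullock, Dankelmann, Frick, Henning, Oellermann and van Aardt~\cite{BDFHOA} obtained the bound $(3k-5)/2$ for $k\ge11$.

Conjecture~\ref{conj:main} arose from the directed Path Partition Conjecture (see~\cite{ADFNO}). Let $\lambda(D)$ be the largest number of vertices on a path of $D$. That conjecture says that whenever $\lambda(D)=a+b$ for positive integers $a$ and $b$, there is a partition $A,B$ of $V(D)$ with $\lambda(D[A])\le a$ and $\lambda(D[B])\le b$. This is trivial for traceable digraphs. Theorem~\ref{thm:main} resolves the next case for large digraphs.

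\begin{corollary}\label{cor:partition}
If $n$ is sufficiently large, then the directed Path Partition Conjecture holds for every $n$-vertex digraph $D$ with $\lambda(D)=n-1$.
\end{corollary}

To see this, suppose that $a\le b$, so that $n\ge2(a+1)-1$. As $D$ is not traceable, Theorem~\ref{thm:main} gives a set $A$ of $a+1$ vertices with $\lambda(D[A])\le a$. Its complement has only $b$ vertices.

\subsection{Notation}

Digraphs have no loops and at most one edge in each direction between two vertices. An oriented graph is a digraph without $2$-cycles. The edge from $x$ to $y$ is denoted by $xy$, and $x,y$ are {\it adjacent} if $xy$ or $yx$ is an edge. We write $N^+(x)$ and $N^-(x)$ for the out- and in-neighbourhood of $x$. For a vertex set $S$, the subdigraph induced by $S$ is $D[S]$, and $D-S:=D[V(D)\setminus S]$.

From now on all paths and cycles are directed, a single vertex counts as a path, and disjoint means vertex-disjoint. The number of vertices of a path $P$ is $|P|$. For integers $a,b$, let $[a,b]$ be the set of integers $i$ with $a\le i\le b$, which is empty if $a>b$. Let $[b]:=[1,b]$.

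\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In the insertion proof of R\'edei's theorem, one walks along a path from an in-neighbour of a new vertex $x$. Either $x$ can be inserted, or the next vertex is again an in-neighbour of $x$. In a general digraph this fails at the non-neighbours of $x$. As in the adaptation of this proof by Freschi and Lo~\cite{FL}, only one stretch of the path needs to be controlled. This stretch should start at an in-neighbour of $x$, end at an out-neighbour of $x$, and contain few non-neighbours of $x$. They find such a stretch by averaging. We will use $k$-traceability to find one with no non-neighbours at all.

To illustrate this, suppose that $V(D)$ is partitioned into sets $V_1,\dots,V_r$ of size at most $\varepsilon n/10$, with no edge from a later set to an earlier one. Let $x$ and $y$ lie in a window of five consecutive sets. Some $k$-set contains $x$ and $y$ but no other vertex of the window. On its Hamilton path $x$ and $y$ must be consecutive, so they are adjacent. Thus insertion works inside every window.

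In general, after setting aside $o(n)$ vertices, we find such a partition in which each set is either small or well connected (Claims~\ref{clm:chain} and~\ref{clm:connect}). The vertices that belong between two large sets are arranged into a path by insertion (Claim~\ref{clm:insert}). Inside the large sets we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} (Claims~\ref{clm:absorber} and~\ref{clm:reservoir}). Our absorbers are built from alternating paths, an idea used by Lo and Patel~\cite{LP} for robust expanders.

We use $k$-traceability only through the following lemma.

\begin{lemma}\label{lem:basic}
Let $k\ge2$, let $D$ be a $k$-traceable digraph on $n$ vertices and let $U\subseteq V(D)$ with $|U|\ge k$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For any distinct $x,y\in U$, there is a path in $D[U]$ from $x$ to $y$ or from $y$ to $x$.\label{itm:path}
\item The set $U$ can be partitioned into at most $\sqrt n+1$ paths.\label{itm:cover}
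\item Suppose that $|U|\ge k+2$ and that $A,C\subseteq U$ are disjoint with $|A|\ge\max\{|C|,2\}$. Then $D[U\setminus C]$ contains a path between two distinct vertices of $A$.\label{itm:tough}
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{itm:path}, take a Hamilton path of a $k$-subset of $U$ containing $x$ and $y$.

For~\ref{itm:cover}, recall the Gallai--Milgram theorem~\cite{GM}: the vertices of a digraph with independence number $m$ can be partitioned into at most $m$ paths. Since $D$ has no independent $k$-set, this deals with the case $k\le\sqrt n$. If $k>\sqrt n$, remove from $U$ a path on fewer than $k$ vertices (possibly none) so that the number of remaining vertices is divisible by $k$. Then partition these vertices into $k$-sets.

For~\ref{itm:tough}, list $U$ with the vertices of $A$ first and those of $C$ last. Let $K$ consist of the first $k$ vertices. Then $|K\cap A|\ge2$. If $K$ meets $C$, then it contains $A$ and misses at least two vertices of $C$. So in either case $|K\cap A|\ge|K\cap C|+2$. Deleting $C$ from a Hamilton path of $D[K]$ leaves at most $|K\cap C|+1$ paths, one of which contains two vertices of $A$.
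\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We may assume that $\varepsilon<1$. Set $\gamma:=\varepsilon/10$. Consider any infinite sequence of digraphs $D$ whose orders $n$ tend to infinity, each of which is $k$-traceable for some $k$ with $2\le k\le(1-\varepsilon)n$. It suffices to show that some member of the sequence is traceable. So we may pass to subsequences and assume that $n$ is large.

Vertex sets below depend on the member $D$, whereas constants do not. Asymptotic notation refers to $n\to\infty$. Note that Lemma~\ref{lem:basic} applies to every set $U$ obtained by deleting at most $\varepsilon n$ vertices.

The {\it weight} of a set $U\subseteq V(D)$ is the limit of $|U|/n$, if it exists. A {\it chain} of $U$ is a partition $X,V_1,\dots,V_r$ of $U$ such that $r$ is constant, $|X|=o(n)$, each $V_i$ has positive weight, and there is no edge from $V_j$ to $V_i$ when $i<j$. We call $V_1,\dots,V_r$ its {\it parts}. A {\it split} of $U$ is a chain of $U$ with two parts that exists along some subsequence. We denote a split by the ordered pair of its parts. Passing to a subsequence creates no new splits.

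\begin{claim}\label{clm:chain}
After passing to a subsequence, there is a chain of $V(D)$ in which no part of weight greater than $\gamma$ has a split.
\end{claim}

\begin{proofclaim}
Start with the single part $V(D)$. While some part has a split into two parts of weight at least $\gamma/3$, pass to the corresponding subsequence and refine the chain by this split. This stops after at most $3/\gamma$ steps.

Now consider in turn each of the resulting parts $U$ of weight greater than $\gamma$. Let $a$ be the supremum of the weight of the first part, taken over all splits of $U$ in which this weight is less than $\gamma/3$. If there is no such split, set $a:=0$, $U_1:=\emptyset$ and $U':=U$.

Otherwise $U$ has a split $(U_1,U')$ in which $U_1$ has weight exactly $a$. Indeed, for each $j\in\mathbb N$ we can choose a member of the sequence, later than those already chosen, and a partition $X',U_1,U'$ of its set $U$ with no edge from $U'$ to $U_1$, such that $|X'|\le n/j$ and $\big||U_1|-an\big|\le n/j$. We pass to the subsequence of chosen members.

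In the same way, let $b$ be the supremum of the weight of the second part, taken over all splits of $U'$ in which this weight is less than $\gamma/3$. Take a split $(U_2,U_3)$ of $U'$ attaining $b$, or set $b:=0$, $U_2:=U'$ and $U_3:=\emptyset$ if there is no such split. Replace $U$ in the chain by the non-empty sets among $U_1,U_2,U_3$.

Both $U_1$ and $U_3$ have weight at most $\gamma/3$. Suppose that $U_2$ has a split $(Y,Y')$. Then $(U_1\cup Y,Y'\cup U_3)$ is a split of $U$, so one of its parts has weight less than $\gamma/3$. If it is the first, this contradicts the definition of $a$. If it is the second, then the split $(Y,Y'\cup U_3)$ of $U'$ contradicts the definition of $b$.
\end{proofclaim}

Fix a chain $X,V_1,\dots,V_r$ as in Claim~\ref{clm:chain}. Call a part, and also its index, {\it large} if its weight is greater than $\gamma$ and {\it small} otherwise. We will repeatedly use that
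\begin{equation}\label{eqn:monotone}
\text{along any path in $D-X$, the indices of the parts never decrease.}
\end{equation}
Fix a constant $\alpha>0$ such that $100r\alpha$ is less than $\gamma$ and less than the weight of every part. For a part $B$ and $\eta>0$, let $B(\eta)$ be the set of vertices of $B$ that have at least $\eta n$ in-neighbours and at least $\eta n$ out-neighbours in $B$.

\begin{claim}\label{clm:connect}
For every constant $0<\eta\le\alpha$ there is a constant $0<\beta\le\eta$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every part $B$ satisfies $|B\setminus B(\eta)|\le5\eta n$.\label{itm:low}
\item Suppose that $i<j$, or that $i=j$ is large. If $A\subseteq V_i$ and $A'\subseteq V_j$ have size at least $\eta n$, then $D-X$ contains at least $\beta n$ disjoint paths from $A$ to $A'$, each with at most $1/\beta$ vertices.\label{itm:connect}
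\end{enumerate}
\end{claim}

\begin{proofclaim}
Let $x,y\in B$ be distinct vertices, each with fewer than $\eta n$ in-neighbours in $B$. If they are not adjacent, delete $X$ and these in-neighbours. By~\eqref{eqn:monotone}, no path between $x$ and $y$ remains, contradicting Lemma~\ref{lem:basic}\ref{itm:path}. So all such vertices are pairwise adjacent. Counting the edges among them shows that there are at most $2\eta n+1$ of them. The same holds for out-neighbours, which proves~\ref{itm:low}.

For~\ref{itm:connect}, it is enough to find $2\beta n$ disjoint paths, as at most $\beta n$ of them can have more than $1/\beta$ vertices. Suppose that no constant $\beta$ works. By Menger's theorem, along a subsequence there are $i,j,A,A'$ as in the statement and a set $X'$ of size $o(n)$ meeting all paths from $A$ to $A'$ in $D-X$. If $i<j$, then~\eqref{eqn:monotone} also excludes paths from $A'$ to $A$, contradicting Lemma~\ref{lem:basic}\ref{itm:path}. If $i=j$, let $Y$ be the set of vertices reachable from $A\setminus X'$ in $D[V_i\setminus X']$. Then $Y$ contains $A\setminus X'$ and avoids $A'$. So $(V_i\setminus(X'\cup Y),Y)$ is a split of the large part $V_i$ along a further subsequence, a contradiction.\end{proofclaim}

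We now determine where each vertex, including those of $X$, belongs in the chain. For $x\in V(D)$, define
\begin{align*}
\inn(x)&:=\max\big(\{0\}\cup\{i\in[r]:|N^-(x)\cap V_i|\ge\alpha n\}\big),\\
\out(x)&:=\min\big(\{r+1\}\cup\{i\in[r]:|N^+(x)\cap V_i|\ge\alpha n\}\big).
\end{align*}
Let $F(x)$ consist of the in-neighbours of $x$ in the parts $V_i$ with $i>\inn(x)$ and the out-neighbours of $x$ in the parts $V_i$ with $i<\out(x)$. Then $|F(x)|\le2r\alpha n\le\gamma n$.

\begin{claim}\label{clm:neighbours}
Let $x\in V(D)$ and $j\in[r]$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $j<\out(x)$ and $[j+1,\inn(x)]$ has at most two elements, all small, then $x$ has at least $\alpha n$ in-neighbours in $V_j$.\label{itm:in}
\item If $j>\inn(x)$ and $[\out(x),j-1]$ has at most two elements, all small, then $x$ has at least $\alpha n$ out-neighbours in $V_j$.\label{itm:out}
\end{enumerate}
\end{claim}

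\begin{proofclaim}
By symmetry, we only prove~\ref{itm:in}. Suppose that it fails. As $j<\out(x)$, fewer than $2\alpha n$ vertices of $V_j$ are adjacent to $x$. Pick $y\in V_j\setminus\{x\}$ not adjacent to $x$. Delete all vertices other than $x$ in
$$X\cup F(x)\cup\big(N^-(x)\cap V_j\big)\cup\bigcup_{i\in[j+1,\inn(x)]}V_i.$$
We have deleted at most $\varepsilon n$ vertices, and $y$ is not among them. Every remaining out-neighbour of $x$ lies in a part after $V_j$, and every remaining in-neighbour of $x$ lies in a part before $V_j$. By~\eqref{eqn:monotone}, no path between $x$ and $y$ remains. This contradicts Lemma~\ref{lem:basic}\ref{itm:path}.
\end{proofclaim}

If $\out(x)\ge\inn(x)+2$, then Claim~\ref{clm:neighbours}\ref{itm:in} with $j=\inn(x)+1$ contradicts the definition of $\inn(x)$. Hence
\begin{equation}\label{eqn:inout}
\out(x)\le\inn(x)+1\qquad\text{for all }x\in V(D).
\end{equation}
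Let
$$J(x):=[\out(x),\inn(x)]\qquad\text{and}\qquad p(x):=\frac{\inn(x)+\out(x)}{2}.$$
We say that $x$ is {\it local} if $J(x)$ has at most two elements, all small. In particular, $x$ is local if $J(x)$ is empty. By~\eqref{eqn:inout}, for a local vertex $x$ both $\inn(x)$ and $\out(x)$ are within $1/2$ of $p(x)$.

If $x\in V_i$, then $\inn(x)\le i\le\out(x)$, so $J(x)\subseteq\{i\}$ and $|p(x)-i|\le1/2$. Thus every vertex of a small part is local, and the local vertices of a large part $B$ are exactly those of $B\setminus B(\alpha)$.

A {\it gap} is a pair $a<b$ of consecutive elements of the set formed by $0$, $r+1$ and the large indices. For a gap $(a,b)$, let $Z_{a,b}$ be the set of local vertices $x$ with $a<p(x)<b$. If $x$ is local and $p(x)$ is an integer, then $J(x)=\{p(x)\}$, so $p(x)$ is a small index. Therefore the sets $Z_{a,b}$ partition the local vertices. We have $V_i\subseteq Z_{a,b}$ whenever $a<i<b$. Moreover,
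\begin{equation}\label{eqn:gap}
\out(x)>a\quad\text{and}\quad\inn(x)<b\qquad\text{for all }x\in Z_{a,b}.
\end{equation}
Indeed, if $J(x)$ is empty, then $\inn(x)<p(x)<\out(x)$. Otherwise $J(x)$ is an interval of small indices with midpoint $p(x)$, so it lies in $[a+1,b-1]$.

\begin{claim}\label{clm:adjacent}
Any distinct $x,y\in Z_{a,b}$ with $|p(x)-p(y)|\le3$ are adjacent. In particular, the vertices of a small part are pairwise adjacent, and if $i$ and $i+1$ are small, then all edges from $V_i$ to $V_{i+1}$ are present.
\end{claim}

\begin{proofclaim}
Let $I:=[\out(x),\inn(y)]\cup[\out(y),\inn(x)]$. Then $|I|\le5$, and all indices in $I$ are small by~\eqref{eqn:gap}. Delete all vertices other than $x$ and $y$ in $X\cup F(x)\cup F(y)\cup\bigcup_{i\in I}V_i$. These are at most $7\gamma n+o(n)\le\varepsilon n$ vertices. By Lemma~\ref{lem:basic}\ref{itm:path}, we may assume that a path from $x$ to $y$ remains.

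Suppose that this path has internal vertices. The first of them lies in a part of index at least $\out(x)$, and the last lies in a part of index at most $\inn(y)$. By~\eqref{eqn:monotone}, they all lie in parts with indices in $I$, which is impossible. So $xy$ is an edge.
\end{proofclaim}

The next claim is the insertion step.

\begin{claim}\label{clm:insert}
Let $(a,b)$ be a gap. Let $Z\subseteq Z_{a,b}$ be a non-empty set containing all but $o(n)$ vertices of each $V_i$ with $a<i<b$. Then $D[Z]$ has a Hamilton path $P$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item if $a\ge1$, then the first vertex of $P$ has at least $\alpha n$ in-neighbours in $V_a$;\label{itm:first}
\item if $b\le r$, then the last vertex of $P$ has at least $\alpha n$ out-neighbours in $V_b$;\label{itm:last}
\item for each $a<i<b$, at least $\alpha n$ edges of $P$ have both ends in $V_i$.\label{itm:edges}
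\end{enumerate}
\end{claim}

\begin{proofclaim}
Add an auxiliary vertex $z_a$ sending an edge to every other vertex, and an auxiliary vertex $z_b$ receiving an edge from every other vertex. For $a<i<b$, Claim~\ref{clm:adjacent} and R\'edei's theorem give a Hamilton path $P_i$ of $D[Z\cap V_i]$. By Claim~\ref{clm:adjacent} again, $z_aP_{a+1}\dots P_{b-1}z_b$ is a path. Call its vertices {\it old}. We give $z_a$ level $a$, the vertices of $P_i$ level $i$, and $z_b$ level $b$.

We insert the other vertices of $Z$ one at a time, each between two consecutive vertices of the current path. We maintain the following property:
\begin{itemize}
\item[$(*)$] every inserted vertex $y$ comes after some old vertex of level $\out(y)-1$ and before some old vertex of level $\inn(y)+1$.
\end{itemize}

Let $x$ be the next vertex. By~\eqref{eqn:inout} and~\eqref{eqn:gap},
$$a\le\out(x)-1<\inn(x)+1\le b.$$
There is an old vertex $u$ of level $\out(x)-1$ such that $ux$ is an edge. Indeed, if this level is $a$, take $u=z_a$. Otherwise apply Claim~\ref{clm:neighbours}\ref{itm:in} with $j=\out(x)-1$, noting that $[j+1,\inn(x)]=J(x)$. Similarly, there is an old vertex $v$ of level $\inn(x)+1$ such that $xv$ is an edge. Levels never decrease along the path, so $u$ comes before $v$.

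Let $y$ lie strictly between $u$ and $v$. If $y$ is old, then its level is within $3/2$ of $p(x)$, so $|p(x)-p(y)|\le2$. If $y$ was inserted, then $(*)$ gives
$$\out(y)-1\le\inn(x)+1\qquad\text{and}\qquad\out(x)-1\le\inn(y)+1,$$
so $|p(x)-p(y)|\le3$. In both cases $y$ is adjacent to $x$ by Claim~\ref{clm:adjacent}.

Let $v'$ be the first out-neighbour of $x$ after $u$ on the path, so $v'$ comes no later than $v$. The predecessor of $v'$ is either $u$ or a vertex adjacent to $x$ that is not an out-neighbour of $x$. Either way it is an in-neighbour of $x$. So we can insert $x$ just before $v'$, and $(*)$ still holds.

Once all of $Z$ is covered, remove $z_a$ and $z_b$ to obtain $P$. Let $x$ be the first vertex of $P$. If $x$ is old, then $x\in V_{a+1}$. If not, then $\out(x)=a+1$ by~$(*)$. In both cases $\inn(x)\le a+2$. Now~\ref{itm:first} follows from~\eqref{eqn:gap} and Claim~\ref{clm:neighbours}\ref{itm:in} with $j=a$. The proof of~\ref{itm:last} is symmetric.

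Finally, every inserted vertex lies in $X$ or is a local vertex of a large part. By Claim~\ref{clm:connect}\ref{itm:low}, there are at most $5r\alpha n+o(n)$ of them. Each insertion destroys one edge, and $P_i$ has at least $100r\alpha n-o(n)$ edges. This proves~\ref{itm:edges}.
\end{proofclaim}

We turn to the large parts. An {\it absorber} for a vertex $v$ is a path $Q$ avoiding $v$ such that some path with vertex set $V(Q)\cup\{v\}$ has the same first vertex and the same last vertex as $Q$.

\begin{claim}\label{clm:absorber}
Let $B$ be a large part. For every constant $0<\eta\le\alpha$ there is a constant $0<\theta\le\eta$ such that the following holds. For every $v\in B(\eta)$ and every set $W$ of at most $\theta n$ vertices, $D[B\setminus W]$ contains an absorber for $v$ with at most $1/\theta$ vertices and with both ends in $B(\theta)$.
\end{claim}

\begin{proofclaim}
Set $\xi:=\eta/100$, $q:=\lceil2/\xi\rceil$ and $\zeta:=q^{-2}$. Let $\beta$ be given by Claim~\ref{clm:connect} with $\zeta/10$ in place of $\eta$, and let $\theta:=\xi\beta/10$. Put $B':=B(\xi)\setminus(W\cup\{v\})$, so that $|B\setminus B'|\le7\xi n$.

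Let $\Gamma$ be the undirected bipartite graph with two vertices $x^+,x^-$ for each $x\in B$, and with an edge $x^+y^-$ for each edge $xy$ of $D[B]$. For $Y\subseteq B$, let $\Gamma_Y$ be the subgraph induced by the copies of vertices of $Y$. Call a path of $\Gamma$ {\it useful} if it starts at some $y^-$ with $y\in N^+(v)$ and ends at some $x^+$ with $x\in N^-(v)$.

We first show that $\Gamma_{B'}$ contains at least $\xi n$ disjoint useful paths. If not, then by Menger's theorem there is $B''\subseteq B'$ with $|B\setminus B''|\le8\xi n$ such that $\Gamma_{B''}$ has no useful path. Consider the union of the components of $\Gamma_{B''}$ that contain a vertex $y^-$ with $y\in N^+(v)$. Write its vertex set as $\{x^+:x\in T\}\cup\{y^-:y\in H\}$. Then $N^+(v)\cap B''\subseteq H$ and $N^-(v)\cap T=\emptyset$. Also,
\begin{equation}\label{eqn:TH}
\text{for every edge $xy$ of $D[B'']$, we have $x\in T$ if and only if $y\in H$.}
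\end{equation}
Let $U:=V(D)\setminus(X\cup(B\setminus B''))$, so $|U|\ge k+2$. By~\eqref{eqn:monotone}, every path of $D[U]$ with both ends in $B''$ lies in $B''$.

Suppose that $|T\setminus H|\ge\max\{|H\setminus T|,2\}$. Lemma~\ref{lem:basic}\ref{itm:tough} gives a path in $D[B'']$ that avoids $H\setminus T$ and joins two distinct vertices of $T\setminus H$. By~\eqref{eqn:TH} and induction along this path, every vertex after the first lies in $H\cap T$. This is false for the last vertex. Replacing $T$ and $H$ by their complements in $B''$ preserves~\eqref{eqn:TH} and swaps the two differences. So $|H\setminus T|\ge\max\{|T\setminus H|,2\}$ is impossible too. It follows that $|T\triangle H|\le2$.

As $v\in B(\eta)$, both $T\cap H$ and $B''\setminus(T\cup H)$ have size at least $\eta n-8\xi n-2>0$. By~\eqref{eqn:TH}, there is no edge between these two sets in either direction. This contradicts Lemma~\ref{lem:basic}\ref{itm:path} applied to $U\setminus(T\triangle H)$. So the $\xi n$ disjoint useful paths exist.

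A useful path might contain both copies of a vertex. We now combine several useful paths to obtain one that does not. Since $\Gamma$ has at most $2n$ vertices, at least $\xi n/2$ of our paths have at most $4/\xi$ vertices. Among these we greedily find $\Omega(n)$ paths with the same number $m\ge2$ of vertices, such that no two of them contain copies of the same vertex of $B$.

Call two vertices on the same side of $\Gamma$ {\it close} if they have at least $\zeta n$ common neighbours in $\Gamma$. Among any $q$ vertices on one side of $\Gamma_{B'}$, two are close. Otherwise the union of their neighbourhoods in $\Gamma$ would have size at least $q\xi n-\binom q2\zeta n>n$.

Colour a pair of our paths with the least $i\in[m]$ for which their $i$th vertices are not close, and with colour $0$ if there is no such $i$. No non-zero colour contains a clique of size $q$. So Ramsey's theorem gives $m$ paths $u_{j,1}\dots u_{j,m}$, for $j\in[0,m-1]$, whose $i$th vertices are pairwise close for every $i$.

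Take the edges $u_{j,j}u_{j,j+1}$ for $j\in[m-1]$. For each $j\in[0,m-2]$, join $u_{j,j+1}$ to $u_{j+1,j+1}$ through a common neighbour. By Claim~\ref{clm:connect}\ref{itm:low}, we can choose these common neighbours to be copies of distinct unused vertices of $B(\zeta/10)\setminus(W\cup\{v\})$. This gives a useful path from $u_{0,1}$ to $u_{m-1,m}$ with $3m-2$ vertices. It remains useful if its first two vertices are removed, as it then starts at $u_{1,1}$.

One of these two useful paths has $2h$ vertices with $h$ odd. Hence there are an odd $h\le6/\xi$ and distinct vertices $y_1,x_1,\dots,y_h,x_h\in B(\zeta/10)\setminus(W\cup\{v\})$ such that $D$ contains the edges
$$vy_1,\qquad x_hv,\qquad x_iy_i\quad(i\in[h]),\qquad x_iy_{i+1}\quad(i\in[h-1]).$$
By Claim~\ref{clm:connect}\ref{itm:connect}, for each $i\in[h-1]$ there is a path $L_i$ in $D[B]$ from $N^+(y_i)$ to $N^-(x_{i+1})$ with at most $1/\beta$ vertices. We choose these paths greedily so that they avoid each other, $W\cup\{v\}$ and all the $x_j$ and $y_j$. Let
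$$Q:=x_1y_1L_1x_2y_2L_2\dots L_{h-1}x_hy_h.$$
As $h$ is odd,
$$x_1\,(y_2L_2x_3)(y_4L_4x_5)\dots(y_{h-1}L_{h-1}x_h)\,v\,(y_1L_1x_2)(y_3L_3x_4)\dots(y_{h-2}L_{h-2}x_{h-1})\,y_h$$
is a path with vertex set $V(Q)\cup\{v\}$. For $h=1$, this path is $x_1vy_1$. So $Q$ is an absorber for $v$. Its ends lie in $B(\zeta/10)\subseteq B(\theta)$, and $|Q|\le h(2+1/\beta)\le1/\theta$.
\end{proofclaim}

\begin{claim}\label{clm:reservoir}
Let $B$ be a large part and let $W$ be a set of $o(n)$ vertices. There are a constant $c>0$, a set $R\subseteq B\setminus W$ and a path $P^*$ in $D[B\setminus(W\cup R)]$ with $|R|+|P^*|\le\alpha n$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $x,y\in V(D)$, where $x$ has at least $\alpha n$ out-neighbours in $B$ and $y$ has at least $\alpha n$ in-neighbours in $B$. Then $D[R]$ contains at least $cn$ disjoint paths from $N^+(x)$ to $N^-(y)$, each with at most $1/c$ vertices.\label{itm:link}
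\item Both ends of $P^*$ lie in $B(\alpha)$. For every $R'\subseteq R$, some path with vertex set $V(P^*)\cup R'$ has the same first vertex and the same last vertex as $P^*$.\label{itm:absorb}
\end{enumerate}
\end{claim}

\begin{proofclaim}
Let $\beta$ be given by Claim~\ref{clm:connect} for $\eta=\alpha$. Let $\theta$ be given by Claim~\ref{clm:absorber} for $\eta=\beta/10$, and let $\beta'$ be given by Claim~\ref{clm:connect} for $\eta=\theta$. Thus $\beta'\le\theta\le\beta\le\alpha$. Set $\rho:=(\beta')^2/20$.

For each pair $x,y$ as in~\ref{itm:link}, Claim~\ref{clm:connect} gives at least $\beta n/3$ disjoint paths from $N^+(x)$ to $N^-(y)$ that lie in $B(\beta/10)\setminus W$ and have at most $1/\beta$ vertices. Form $R$ by including each vertex of $B(\beta/10)\setminus W$ independently with probability $\rho$. For a fixed pair, each of these paths lies in $R$ with probability at least $\rho^{1/\beta}$, independently of the others. By Chernoff's inequality and a union bound over at most $n^2$ pairs, there is a choice of $R$ with $|R|\le2\rho n$ for which~\ref{itm:link} holds with $c:=\rho^{1/\beta}\beta/6$.

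For each $v\in R$ in turn, use Claim~\ref{clm:absorber} to choose an absorber for $v$. Join these absorbers into one path by Claim~\ref{clm:connect}\ref{itm:connect}. Apply that claim twice more to extend the path so that it starts and ends in $B(\alpha)$. At each step we avoid $W$, $R$ and all vertices used earlier. This is possible because the number of vertices to avoid never exceeds
$$|R|\left(1+\frac1\theta+\frac1{\beta'}\right)+o(n)\le\frac{6\rho n}{\beta'}+o(n)\le\frac{\beta'n}2.$$
Let $P^*$ be the resulting path. The same estimate gives $|R|+|P^*|\le\alpha n$. The absorbers are disjoint subpaths of $P^*$, so~\ref{itm:absorb} holds.
\end{proofclaim}

It remains to assemble a Hamilton path. For a large index $i$, an {\it $i$-path} is a path whose first vertex has at least $\alpha n$ in-neighbours in $V_i$ and whose last vertex has at least $\alpha n$ out-neighbours in $V_i$.

First, we cover each non-local vertex $x\in X$ by a path $Q_x$ of one of the following two kinds.
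\begin{enumerate}[label={\rm(\alph*)}]
\item Suppose that $J(x)$ contains a large index $i$. If $\inn(x)>i$, precede $x$ by a path from $V_i(\alpha)$ to $N^-(x)\cap V_{\inn(x)}$. If $\out(x)<i$, follow $x$ by a path from $N^+(x)\cap V_{\out(x)}$ to $V_i(\alpha)$. The result $Q_x$ is an $i$-path, which we assign to $i$.\label{itm:a}
\item Otherwise, $J(x)$ consists of at least three indices, all small. Let $i:=\out(x)+1$, so that $i-1,i,i+1\in J(x)$. Precede $x$ by a path from $V_{i+1}$ to $N^-(x)\cap V_{\inn(x)}$, taken to be a single vertex if $\inn(x)=i+1$. Follow $x$ by an out-neighbour in $V_{i-1}$. The result $Q_x$ starts in $V_{i+1}$ and ends in $V_{i-1}$. By Claim~\ref{clm:adjacent}, it can be inserted into any edge of $D[V_i]$ that it avoids.\label{itm:b}
\end{enumerate}
As $|X|=o(n)$, Claim~\ref{clm:connect}\ref{itm:connect} lets us choose the paths $Q_x$ greedily so that they are disjoint, have bounded length and satisfy $V(Q_x)\cap X=\{x\}$. Let $W$ be the union of their vertex sets, so $|W|=o(n)$.

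Second, apply Claim~\ref{clm:reservoir} to each large part $V_i$ and the set $W$, obtaining $R_i$ and $P_i^*$.

Third, consider each gap $(a,b)$. Let $Z$ be the set of vertices of $Z_{a,b}$ that lie in none of $W$, the sets $R_i$ and the paths $P_i^*$. If $Z\ne\emptyset$, let $P_{a,b}$ be the Hamilton path of $D[Z]$ given by Claim~\ref{clm:insert}.

If $Z=\emptyset$, then $b=a+1$. In this case we let $P_{a,b}$ be empty if $a=0$ or $b=r+1$. Otherwise, delete $X$ and all vertices of $V_a\cup V_b$ that are local or already used, including those of $R_a\cup R_b$. These are at most $12\alpha n+o(n)$ vertices. By Lemma~\ref{lem:basic}\ref{itm:path} and~\eqref{eqn:monotone}, an edge from $V_a(\alpha)$ to $V_b(\alpha)$ remains, and we take it as $P_{a,b}$. Thus every non-empty $P_{a,b}$ satisfies conditions~\ref{itm:first} and~\ref{itm:last} of Claim~\ref{clm:insert}.

All local vertices and all vertices of $X$ have now been used. So the unused vertices form sets $M_i\subseteq V_i(\alpha)$, one for each large $i$, and $|V_i\setminus M_i|\le6\alpha n+o(n)$. Apply Lemma~\ref{lem:basic}\ref{itm:cover} to $V(D)\setminus(X\cup(V_i\setminus M_i))$. By~\eqref{eqn:monotone}, each resulting path that meets $M_i$ does so in a subpath. Hence $M_i$ can be partitioned into at most $\sqrt n+1$ paths, all of which are $i$-paths.

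Fix a large index $i$, and let $(a,i)$ and $(i,b)$ be the gaps on its two sides. Form a list that begins with $P_{a,i}$ and ends with $P_{i,b}$, omitting either if it is empty. In between, place $P_i^*$, the paths partitioning $M_i$, and the paths of kind~\ref{itm:a} assigned to $i$. The list has $o(n)$ members. By Claim~\ref{clm:reservoir}\ref{itm:link}, we can greedily join each member to the next using disjoint paths in $R_i$. By Claim~\ref{clm:reservoir}\ref{itm:absorb}, we can then absorb the rest of $R_i$ into $P_i^*$.

Doing this for every large index produces a single path, which is just $P_{0,r+1}$ if there is no large index. It contains every $P_{a,b}$ as a subpath, and it covers all vertices except those on the paths of kind~\ref{itm:b}. There are $o(n)$ paths of kind~\ref{itm:b}, so by Claim~\ref{clm:insert}\ref{itm:edges} we can insert them into distinct edges. This gives a Hamilton path of $D$.
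\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cycle}}]
As above, consider a sequence of digraphs satisfying the hypothesis with $n\to\infty$. After the deletion of at most $\varepsilon n$ vertices, any two remaining vertices lie in a remaining $k$-set, so what is left is strongly connected. It follows that $V(D)$ has no split and that all in- and out-degrees exceed $\varepsilon n$. We may therefore use the chain with $X=\emptyset$ and the single large part $B=V(D)$, for which $B(\alpha)=B$.

Take $R$ and $P^*$ from Claim~\ref{clm:reservoir} with $W=\emptyset$. By Lemma~\ref{lem:basic}\ref{itm:cover}, the other vertices can be partitioned into $o(n)$ paths. Join these paths and $P^*$ into a cycle through $R$, and absorb the rest of $R$ into $P^*$.
\end{proof}

\section{Concluding remarks}

We have shown that $t(k)=(1+o(1))k$, which proves Conjecture~\ref{conj:main} for all sufficiently large $k$. Our proof passes to subsequences and gives no explicit value of $n_0$. The remaining values of $k$ seem to require a different treatment of the well-connected case. An exact insertion argument like the one in~\cite{FL} may be suitable.

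The true order of $t(k)-k$ is also open. We do not know whether this difference is bounded, either for oriented graphs or for general digraphs.

Finally, it would be interesting to extend Corollary~\ref{cor:partition} to large digraphs with $\lambda(D)=n-s$, for each fixed $s\ge2$. The $k$-sets that arise there are only covered by a path up to $s-1$ vertices, so Lemma~\ref{lem:basic}\ref{itm:path} would need a replacement.

\end{document}
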